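\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cZ{\mathcal Z}
\def\bD{\mathbf D}\def\bS{\mathbf S}\def\bT{\mathbf T}
\def\bM{\mathbf M}\def\bX{\mathbf X}\def\bZ{\mathbf Z}
\def\fL{\mathfrak L}\def\fJ{\mathfrak J}\def\one{\mathbf 1}
\def\ot{\otimes}\def\rev{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Fun}{Fun}
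\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\cx}{cx}
\def\uHom{\underline{\Hom}}

\title[Homotopy centers and derived Morita equivalence]
{Homotopy centers and derived Morita equivalence of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite tensor category, Drinfeld center, derived category,
stable category, Morita equivalence}
\subjclass[2020]{Primary 18M20, secondary 18G80, 16T05}

\begin{document}

\begin{abstract}
We classify finite tensor categories up to Morita equivalence of their
bounded derived categories, over an algebraically closed field of any
characteristic. A complete invariant is the Drinfeld center together with
one thick ideal of its derived category, the ideal generated by the canonical
Lagrangian algebra. The classification rests on a computation of the homotopy
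centers of the derived and of the stable category. Derived Morita equivalence
is strictly finer than Morita equivalence, and it preserves the rate of growth
of cohomology. For a Hopf algebra in characteristic zero, the passage to the
stable category commutes with the center only in the semisimple case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Two finite tensor categories are Morita equivalent if and only if their
Drinfeld centers are equivalent as braided categories. This theorem was proved
for fusion categories by Etingof, Nikshych and Ostrik \cite{ENO2}; see
\cite{DN,EGNO} for the general case. When a tensor category $\cC$ is not
semisimple, much of the interest lies in its bounded derived category
$D^b(\cC)$ and in its stable category, where cohomology and support varieties
are defined. These are monoidal dg-categories, so they have centers and a
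Morita theory of their own. In this paper we answer two questions. What are
these centers? When are the derived categories of two finite tensor categories
Morita equivalent?

The classical theorem cannot carry over unchanged. For a finite group $G$, the
category $\Rep G$ is Morita equivalent to the category of $G$-graded vector
spaces. If the characteristic divides $|G|$, the first category has a nonzero
stable category, while the second is semisimple. Negron and Plavnik \cite{NP}
studied how cohomology behaves under Morita equivalence and under the passage
to the center. Vashaw \cite{Va} compared the Balmer spectra of the stable
categories of $\cC$ and of its center $\cZ(\cC)$. Both papers take the center
first and derive afterwards. We take the two steps in the opposite order.

The difference between the two orders is measured by a single ideal. The
forgetful functor $\cZ(\cC)\to\cC$ has a right adjoint, whose value on the unit
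is a commutative algebra $A$. We call the thick ideal
$\fL(\cC)\subset D^b(\cZ(\cC))$ generated by $A$ the \emph{Lagrangian ideal} of
$\cC$. Theorem~\ref{center} says that the homotopy center of $\Ind D^b(\cC)$ is
$\Ind\fL(\cC)$. Its compact objects form $\fL(\cC)$, and its dualizable objects
form the whole of $D^b(\cZ(\cC))$. The homotopy center of the stable category
is obtained from $\fL(\cC)$ by killing the projectives.

Our main result is Theorem~\ref{main}: \emph{the derived categories of $\cC$
and $\cD$ are Morita equivalent if and only if there is a braided equivalence
$\cZ(\cC)\simeq\cZ(\cD)$ which carries $\fL(\cC)$ onto $\fL(\cD)$.} The Morita
equivalence is not assumed to respect $t$-structures, and we do not assume that
cohomology is finitely generated. It follows that the complexity of a tensor
category is a derived Morita invariant in every characteristic. The ideal is
needed in characteristic zero as well. Example~\ref{sweedler} gives two complex
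Hopf algebras of dimension $16$ whose representation categories are Morita
equivalent but not derived Morita equivalent.

The closest results that we know are geometric. Ben-Zvi, Francis and Nadler
\cite{BFN} identified the center of the category of quasi-coherent sheaves on a
perfect stack with sheaves on its loop space. Support conditions in the sense
of Arinkin and Gaitsgory \cite{AG} enter the description of centers and traces
of coherent convolution categories by Ben-Zvi, Nadler and Preygel \cite{BNP}.
The Lagrangian ideal plays the part of such a condition when there is no
underlying stack. Our tools are the formal properties of rigid monoidal
dg-categories, which we take from Gaitsgory and Rozenblyum \cite{GR} and Lurie
\cite{HA}, and the theory of exact module categories of Etingof and Ostrik
\cite{EO}.

Let us also say what we do not prove. Negron and Plavnik conjectured that in
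characteristic zero the Krull dimension of cohomology is invariant under all
Morita equivalences. We obtain this invariance only for the equivalences which
preserve the Lagrangian ideal. Our results also suggest the following
statement.

\begin{conjecture}
In characteristic zero, the Lagrangian ideal of a nonsemisimple finite tensor
category is a proper ideal.
\end{conjecture}

In the last section we prove it for all categories which admit a semisimple
module category, in particular for all Hopf algebras, and for all nondegenerate
braided categories. We do not know it in general.

\section{Derived and stable categories}

We fix an algebraically closed field $k$. A \emph{tensor category} will mean a
finite tensor category over $k$ in the sense of \cite{EGNO,EO}. The superscript
$\rev$ denotes the reversed tensor product. We write $X^\vee$ for the dual of
$X$ for which $-\ot X^\vee$ is right adjoint to $-\ot X$.

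\subsection{Monoidal dg-categories}\label{formal}
A \emph{dg-category} is a $k$-linear presentable stable $\infty$-category.
Functors between dg-categories are continuous, that is, they preserve
colimits, and $\ot$ is the tensor product of \cite{HA}. In a dg-category $\Hom$
denotes the complex of morphisms. The monoidal dg-categories in this paper are
\emph{rigid}: they are compactly generated, and their compact objects are
exactly the objects which have both duals. We use the following standard facts
about such a category $\bT$.

\begin{itemize}
\item[(a)] If a $\bT$-linear functor has a continuous right adjoint, then the
adjunction is $\bT$-linear \cite[Ch.~1, \S9.3]{GR}.
\item[(b)] A continuous conservative functor which has a left adjoint is monadic
\cite[Theorem~4.7.3.5]{HA}.
\item[(c)] Let $B$ be an algebra in $\bT$, and let $\Mod_B$ denote right
$B$-modules. Then $\bM\ot_\bT\Mod_B(\bT)\simeq\Mod_B(\bM)$ for every right
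$\bT$-module $\bM$ \cite[Theorem~4.8.4.6]{HA}.
\item[(d)] If $\bT'$ is the quotient of $\bT$ by a two-sided localizing ideal
generated by compact objects, then $\bT'\ot_\bT\bT'\simeq\bT'$. Hence
$\bT$-linear and $\bT'$-linear functors between $\bT'$-modules are the same.
\end{itemize}

\begin{definition}
The \emph{homotopy center} of $\bT$ is the category of bimodule endofunctors
\[
\bZ(\bT):=\End_{\bT\ot\bT^{\rev}}(\bT).
\]
Two monoidal dg-categories are \emph{Morita equivalent} if there is a bimodule
between them which is invertible for the relative tensor product.
\end{definition}

The homotopy center is an $E_2$-monoidal category, and evaluation on the unit
is a monoidal functor $\bZ(\bT)\to\bT$, see \cite{BFN}. It consists of the
endomorphisms of the identity bimodule. Conjugation by an invertible bimodule
therefore gives a braided equivalence of homotopy centers.

\subsection{The categories $\bD$ and $\bS$}
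Let $\cA$ be a finite abelian category, and let $\Perf\subset D^b(\cA)$ be the
thick subcategory generated by the projectives. We put
\[
\bD(\cA):=\Ind D^b(\cA),\qquad
\bS(\cA):=\Ind\big(D^b(\cA)/\Perf\big).
\]
The second one is the \emph{stable category} of $\cA$; see \cite{Kr} for models
of both. Functors which are exact in each variable induce functors between the
categories $\bD$. So do monoidal structures, module structures and adjunctions
made of such functors. The same holds for $\bS$ if the functors send
projectives to projectives in each variable. In particular, for a tensor
category $\cC$ both $\bD(\cC)$ and $\bS(\cC)$ are rigid monoidal, and the
second is a quotient of the first as in (d).

\begin{definition}
Tensor categories $\cC$ and $\cD$ are \emph{derived Morita equivalent} if
$\bD(\cC)$ and $\bD(\cD)$ are Morita equivalent.
\end{definition}

\begin{lemma}\label{kunneth}
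The external product $\bD(\cA)\ot\bD(\cB)\to\bD(\cA\boxtimes\cB)$ is an
equivalence.
\end{lemma}

\begin{proof}
The source is compactly generated by the pairs of simple objects. Since $k$ is
algebraically closed, their external products are the simple objects of
$\cA\boxtimes\cB$, and these are compact generators of the target. The functor
is fully faithful on the generators because the external product of two
projective resolutions is a projective resolution.
\end{proof}

The standard $t$-structure of $D^b(\cA)$ extends to $\bD(\cA)$ by taking
ind-objects in both halves \cite[Proposition~2.13]{AGH}. Its heart is
$\Ind\cA$, and exact functors induce $t$-exact ones. A nonzero object of
$\bD(\cA)$ may have no cohomology, so the next lemma is needed.

\begin{lemma}\label{truncation}
Let $Y\in\bD(\cA)$.
\begin{itemize}
\item[(i)] If $\bigoplus_iH^i(Y)$ has finite length, then
$\tau^{\ge n}Y\in D^b(\cA)$ for every $n$.
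\item[(ii)] If $H^i(Y)=0$ for all $i$, then $\Hom(Y,Y')=0$ for all
$Y'\in D^b(\cA)$.
\end{itemize}
\end{lemma}

\begin{proof}
An object which is bounded below and has no cohomology lies in $\bD^{\ge l}$
for all $l$. It receives no nonzero morphism from $D^b(\cA)$, so it is zero. In
case (i) this shows that $\tau^{\ge n}Y$ is a finite extension of shifts of
objects of $\cA$. In case (ii) it shows that $\tau^{\ge n}Y=0$ for all $n$, and
every morphism from $Y$ to a shift of $Y'$ factors through one of these
truncations.
\end{proof}

\section{Duals of derived module categories}

Let $\cE$ be a tensor category and $\cM$ an indecomposable exact left
$\cE$-module category. We recall some facts from \cite[\S3]{EO}. All module
endofunctors of $\cM$ are exact. They form a tensor category $\cE^*_\cM$, the
\emph{dual} of $\cE$, and $\cM$ is an exact module category over it. Projective
and injective objects of $\cM$ coincide. For $m\in\cM$, the functor
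$-\ot m:\cE\to\cM$ has an exact right adjoint $\uHom(m,-)$, which is again a
module functor.

For $m,m'\in\cM$ consider the object
\[
E_{m,m'}:=\uHom(m,-)\ot m'\ \in\ \cE^*_\cM .
\]
The unit $\one\to\uHom(m,m)$ gives a morphism $\eta:m'\to E_{m,m'}(m)$, and
$\eta$ induces an isomorphism
\begin{equation}\label{corep}
\Hom(E_{m,m'},Y)\cong\Hom_\cM\big(m',Y(m)\big),\qquad Y\in\cE^*_\cM .
\end{equation}
Indeed, precomposition with $\uHom(m,-)$ is left adjoint to precomposition with
$-\ot m$, and module functors $\cE\to\cM$ are the same as objects of $\cM$. This
argument is equally valid when $\cE$ is a multitensor category.

\begin{definition}
We denote by $\fJ(\cM)\subset D^b(\cE^*_\cM)$ the thick subcategory generated
by all the objects $E_{m,m'}$.
\end{definition}

It is a two-sided ideal, because $Y\circ E_{m,m'}\cong E_{m,Y(m')}$ and
$E_{m,m'}\circ Y\cong E_{Y'(m),m'}$, where $Y'$ is the left adjoint of $Y$. It
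contains $\Perf$, because a projective object $P$ is a direct summand of
$X^\vee\ot X\ot P$ for every nonzero object $X$ of a tensor category.

Let $\bX$ stand for either $\bD$ or $\bS$. The commuting actions of $\cE$ and
$\cE^*_\cM$ on $\cM$ give a monoidal functor
\[
\Psi:\bX(\cE^*_\cM)\longrightarrow\End_{\bX(\cE)}\big(\bX(\cM)\big).
\]

\begin{theorem}\label{dual}
Let $\mathbf J\subset\bX(\cE^*_\cM)$ be the localizing subcategory generated by
the objects $E_{m,m'}$. Thus $\mathbf J=\Ind\fJ(\cM)$ for $\bX=\bD$, and
$\mathbf J=\Ind(\fJ(\cM)/\Perf)$ for $\bX=\bS$.
\begin{itemize}
\item[(i)] The restriction of $\Psi$ to $\mathbf J$ is an equivalence. Under
this equivalence $\Psi$ becomes the right adjoint $\Gamma$ of the inclusion of
$\mathbf J$.
\item[(ii)] The functor $\Psi$ is an equivalence if and only if
$\one\in\fJ(\cM)$.
\item[(iii)] For $\bX=\bD$, the functor $\Psi$ identifies $D^b(\cE^*_\cM)$ with
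the full subcategory of the endofunctors which preserve compact objects.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have two adjunctions of exact functors. The first is between $-\ot m$
and $\uHom(m,-)$. The second, given by \eqref{corep}, is between
$m'\mapsto E_{m,m'}$ and evaluation at $m$. A left adjoint of an exact functor
preserves projectives, and a right adjoint of an exact functor preserves
injectives. So all four functors preserve projectives, and both adjunctions
pass to $\bX$. The second one gives
\begin{equation}\label{one}
\Hom(E_{m,m'},Y)\cong\Hom\big(m',Y(m)\big),\qquad Y\in\bX(\cE^*_\cM).
\end{equation}
The first one is an $\bX(\cE)$-linear adjunction. Repeating the proof of
\eqref{corep} with it, we obtain
\begin{equation}\label{two}
\Hom(\Psi E_{m,m'},\Phi)\cong\Hom\big(m',\Phi(m)\big),\qquad
\Phi\in\End_{\bX(\cE)}(\bX(\cM)).
\end{equation}
Colimits of module functors are computed pointwise, and the objects of $\cM$
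are compact generators of $\bX(\cM)$. By \eqref{two}, the objects
$\Psi E_{m,m'}$ are therefore compact generators of the target of $\Psi$.

Both \eqref{one} and \eqref{two} are induced by $\eta$. Hence the map
\begin{equation}\label{three}
\Psi:\Hom(E_{m,m'},Y)\longrightarrow\Hom(\Psi E_{m,m'},\Psi Y)
\end{equation}
is a quasi-isomorphism for every $Y$. So $\Psi|_{\mathbf J}$ is fully faithful
on a set of compact generators and sends it to a set of compact generators. It
is therefore an equivalence. The counit $\Gamma Y\to Y$ becomes invertible
under every functor $\Hom(E_{m,m'},-)$. By \eqref{three} it becomes invertible
under $\Psi$.

(ii) By (i), the functor $\Psi$ is an equivalence exactly when $\mathbf J$ is
the whole category. A compact object belongs to $\mathbf J$ if and only if it
belongs to the thick subcategory generated by the $E_{m,m'}$. Since $\fJ(\cM)$
is a thick ideal containing $\Perf$, in both cases the condition is
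$\one\in\fJ(\cM)$.

(iii) Let $s$ be the direct sum of the simple objects of $\cM$, and let $G$ be
evaluation at $s$. The functor $G:\cE^*_\cM\to\cM$ is exact and kills no
nonzero object. Its extension to $\bD$ is $t$-exact, and on the hearts it
reflects zero objects and objects of finite length. Since $s$ generates
$\bD(\cM)$, a morphism is inverted by $\Psi$ if and only if it is inverted by
$G$.

Let $Y,Y'\in D^b(\cE^*_\cM)$, and let $N$ be the cone of $\Gamma Y\to Y$. Then
$GN=0$, so $N$ has no cohomology. Lemma~\ref{truncation}(ii) and part (i) give
\[
\Hom(Y,Y')\cong\Hom(\Gamma Y,Y')\cong\Hom(\Psi Y,\Psi Y').
\]
So $\Psi$ is fully faithful on $D^b(\cE^*_\cM)$, and the functors in its image
clearly preserve compact objects.

Conversely, every module endofunctor has the form $\Psi Y$ by (i). If it
preserves compact objects, then $GY\in D^b(\cM)$, so $\bigoplus_iH^i(Y)$ has
finite length. For $n\ll0$ the morphism $Y\to\tau^{\ge n}Y$ is inverted by $G$,
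hence by $\Psi$. Its target lies in $D^b(\cE^*_\cM)$ by
Lemma~\ref{truncation}(i).
\end{proof}

\section{The Lagrangian ideal and the homotopy center}

A tensor category $\cC$ is an indecomposable exact module category over
$\cC\boxtimes\cC^{\rev}$, and the dual category is the Drinfeld center
$\cZ(\cC)$ \cite[\S7.13]{EGNO}. Evaluation at $\one$ is the forgetful functor
$F=F_\cC:\cZ(\cC)\to\cC$. By \eqref{corep}, its left adjoint is the exact
functor
\[
L=L_\cC:\cC\longrightarrow\cZ(\cC),\qquad L(X)=E_{\one,X}.
\]
There is a projection formula $L(FY\ot X)\cong Y\ot L(X)$. The canonical
Lagrangian algebra $A$ is the dual of $L(\one)$.

\begin{definition}
The \emph{Lagrangian ideal} $\fL(\cC)\subset D^b(\cZ(\cC))$ is the thick tensor
ideal generated by $A$.
\end{definition}

\begin{lemma}\label{generators}
The ideal $\fL(\cC)$ is the thick subcategory generated by the objects $L(X)$,
$X\in\cC$. It coincides with the ideal $\fJ(\cC)$ of the
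$\cC\boxtimes\cC^{\rev}$-module category $\cC$.
\end{lemma}

\begin{proof}
By \eqref{corep} and duality, $E_{m,m'}\cong L(m'\ot m'')$ for a dual $m''$ of
$m$. So the objects $L(X)$ generate the ideal $\fJ(\cC)$ as a thick subcategory.
Each of them is a retract of $LFL(X)\cong L(X)\ot L(\one)$, so this ideal is
generated by $L(\one)$. An object and its dual generate the same thick ideal,
since $Y^\vee$ is a retract of $Y^\vee\ot Y\ot Y^\vee$ and $Y$ is a retract of
$Y\ot Y^\vee\ot Y$.
\end{proof}

\begin{theorem}\label{center}
Let $\cC$ be a tensor category.
\begin{itemize}
\item[(i)] The canonical monoidal functors
\[
\bD(\cZ(\cC))\to\bZ(\bD(\cC)),\qquad \bS(\cZ(\cC))\to\bZ(\bS(\cC))
\]
restrict to equivalences
\[
\Ind\fL(\cC)\simeq\bZ(\bD(\cC)),\qquad
\Ind\big(\fL(\cC)/\Perf\big)\simeq\bZ(\bS(\cC)).
\]
\item[(ii)] Either of the two canonical functors is an equivalence if and only
if $\one\in\fL(\cC)$.
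\item[(iii)] The first functor identifies $D^b(\cZ(\cC))$ with the category of
dualizable objects of $\bZ(\bD(\cC))$, and $\fL(\cC)$ with the category of its
compact objects.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\cE=\cC\boxtimes\cC^{\rev}$. By Lemma~\ref{kunneth},
$\bZ(\bD(\cC))=\End_{\bD(\cE)}(\bD(\cC))$. The action of $\bD(\cE)$ on
$\bS(\cC)$ factors through its quotient $\bS(\cE)$, and also through its
quotient $\bS(\cC)\ot\bS(\cC)^{\rev}$. Applying \ref{formal}(d) twice, we get
\[
\bZ(\bS(\cC))\simeq\End_{\bD(\cE)}(\bS(\cC))\simeq\End_{\bS(\cE)}(\bS(\cC)).
\]
Parts (i) and (ii) now follow from Theorem~\ref{dual} and
Lemma~\ref{generators}, and so does the description of the compact objects.

The objects of $D^b(\cZ(\cC))$ are dualizable, and their images under a
monoidal functor are dualizable too. Conversely, let $\Phi\in\bZ(\bD(\cC))$ be
dualizable. Then $\Phi(\one)$ is dualizable in $\bD(\cC)$, hence compact. So
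the functor $\Phi\cong\Phi(\one)\ot-$ preserves compact objects, and
Theorem~\ref{dual}(iii) applies.
\end{proof}

\begin{remark}\label{braiding}
The embedding of $\cZ(\cC)$ in the homotopy category of $\bZ(\bD(\cC))$ is
braided. Indeed, it is fully faithful, the functor $F$ is faithful, and after
evaluation on $\one$ both braidings are given by the half-braiding. The
condition in (ii) says that $A$ is descendable in the sense of Mathew
\cite{Ma}.
\end{remark}

To recover the abelian category $\cZ(\cC)$ from the homotopy center, we
describe the heart of a derived tensor category in monoidal terms.

\begin{lemma}\label{heart}
Let $\cB$ be a tensor category and $X\in D^b(\cB)$. Then $X$ belongs to $\cB$
if and only if, for every $Y\in D^b(\cB)$, the complexes
\[
\Hom(Y,X^{\ot n})\quad\text{and}\quad\Hom(X^{\ot n},Y),\qquad n\ge1,
\]
have cohomology bounded below uniformly in $n$.
\end{lemma}

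\begin{proof}
If $X\in\cB$, then all its tensor powers lie in $\cB$, and the amplitude of $Y$
gives the bound. In general, let $X\ne0$ have its extreme nonzero cohomology
objects in degrees $a\le b$. The tensor product is exact, and a product of
nonzero objects of $\cB$ is nonzero. So the extreme degrees for $X^{\ot n}$ are
$na$ and $nb$. Let $Y$ be a projective generator of $\cB$, which is also an
injective cogenerator. Then the first complex has cohomology in degree $na$,
and the second in degree $-nb$. A uniform lower bound forces $a\ge0$ and
$b\le0$.
\end{proof}

\begin{corollary}\label{recover}
A braided equivalence $\bZ(\bD(\cC))\simeq\bZ(\bD(\cD))$ restricts to a braided
equivalence $\cZ(\cC)\simeq\cZ(\cD)$ whose derived functor carries $\fL(\cC)$
onto $\fL(\cD)$.
\end{corollary}

\begin{proof}
The equivalence preserves dualizable objects and compact objects. By
Theorem~\ref{center}(iii) it restricts to a monoidal equivalence of the bounded
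derived categories of the centers which matches the two ideals. By
Lemma~\ref{heart} it matches the hearts, and by Remark~\ref{braiding} the
equivalence of hearts is braided. By Lemma~\ref{generators} each ideal is
generated by its intersection with the heart. So the derived functor of the
equivalence of hearts matches the ideals as well.
\end{proof}

\section{Derived Morita equivalence}

\subsection{Morita contexts}
Let $\cM$ be an invertible $\cC$-$\cD$-bimodule category, with inverse $\cN$.
The dual of $\cC$ with respect to $\cC\oplus\cM$, with its product reversed, is
a finite multitensor category
\[
\cK=\begin{pmatrix}\cC&\cM\\ \cN&\cD\end{pmatrix},
\]
in which duality exchanges $\cM$ and $\cN$ \cite[\S3]{EO}. Passing to the
diagonal components gives braided equivalences
\[
\cZ(\cC)\simeq\cZ(\cK)\simeq\cZ(\cD),
\]
see \cite[\S2.5]{KZ}. Their composite is the usual equivalence induced by
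$\cM$, and we use it to identify the three centers. The forgetful functor of
$\cK$ is then $F_\cC\oplus F_\cD$. Its left adjoint restricts to $L_\cC$ on
$\cC$ and to $L_\cD$ on $\cD$.

Let $\fJ_\cC\subset D^b(\cC)$ be the thick subcategory generated by the
products $m\ot n$ with $m\in\cM$ and $n\in\cN$. Let $\fJ_\cD\subset D^b(\cD)$
be the one generated by the products $n\ot m$. By \eqref{corep} and duality,
$\fJ_\cC$ is the ideal $\fJ(\cM)$ obtained when $\cC$ is viewed as the dual of
$\cD^{\rev}$. The same is true with the roles of $\cC$ and $\cD$ exchanged.

\begin{proposition}\label{inclusion}
We have $\one\in\fJ_\cC$ if and only if $\fL(\cC)\subset\fL(\cD)$.
Symmetrically, $\one\in\fJ_\cD$ if and only if $\fL(\cD)\subset\fL(\cC)$.
\end{proposition}

\begin{proof}
Let $m\in\cM$ and $n\in\cN$. For a central object $Y$, duality and the
half-braiding give natural isomorphisms
\begin{align*}
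\Hom(m\ot n,F_\cC Y)&\cong\Hom(m,F_\cC Y\ot n^\vee)\\
&\cong\Hom(m,n^\vee\ot F_\cD Y)\cong\Hom(n^{\vee\vee}\ot m,F_\cD Y).
\end{align*}
So $L_\cC(m\ot n)\cong L_\cD(n^{\vee\vee}\ot m)$, and $L_\cC$ maps $\fJ_\cC$
into $\fL(\cD)$. If $\one\in\fJ_\cC$, then $L_\cC(\one)\in\fL(\cD)$, whence
$\fL(\cC)\subset\fL(\cD)$.

For the converse, apply \eqref{corep} to $\cK$ as a module category over
$\cK\boxtimes\cK^{\rev}$. It shows that the functor $F_\cK L_\cK$ is the action
of the object $\uHom(\one,\one)\in\cK\boxtimes\cK^{\rev}$. This object has a
composition series. So, for $X\in\cD$, the object $F_\cK L_\cD(X)$ has a finite
filtration with quotients $S\ot X\ot S'$, where $S$ and $S'$ are simple objects
of $\cK$. Such a quotient has a nonzero component in $\cC$ only if $S\in\cM$
and $S'\in\cN$, and it then lies in $\fJ_\cC$. By Lemma~\ref{generators}, the
functor $F_\cC$ maps $\fL(\cD)$ into $\fJ_\cC$.

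If $\fL(\cC)\subset\fL(\cD)$, it follows that $F_\cC L_\cC(\one)\in\fJ_\cC$.
The unit of $\cC$ is a retract of this object, by the triangle identity for
$\one=F_\cC(\one)$.
\end{proof}

\begin{proposition}\label{invertible}
The $\bD(\cC)$-$\bD(\cD)$-bimodule $\bD(\cM)$ is invertible if and only if
$\fL(\cC)=\fL(\cD)$.
\end{proposition}

\begin{proof}
Suppose that $\bD(\cM)$ is invertible. Then each of the two categories acting
on it is the category of module endofunctors over the other one. By
Theorem~\ref{dual}(ii), both $\fJ_\cC$ and $\fJ_\cD$ contain the unit, and
Proposition~\ref{inclusion} gives $\fL(\cC)=\fL(\cD)$.

Suppose now that the ideals are equal, so that both $\fJ_\cC$ and $\fJ_\cD$
contain the unit. The tensor product of $\bD(\cK)$ gives bimodule functors
\[
\mu:\bD(\cM)\ot_{\bD(\cD)}\bD(\cN)\to\bD(\cC),\qquad
\mu':\bD(\cN)\ot_{\bD(\cC)}\bD(\cM)\to\bD(\cD).
\]
By symmetry it is enough to prove that $\mu$ is an equivalence.

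Let $n$ be the direct sum of the simple objects of $\cN$, and let $B$ be the
algebra $n\ot n^\vee$ in $\cD$. Consider the two functors
\[
-\ot n:\bD(\cD)\to\bD(\cN),\qquad -\ot n:\bD(\cM)\to\bD(\cC).
\]
Both have the continuous right adjoint $-\ot n^\vee$, and both monads are given
by right multiplication by $B$. The image of the first functor contains the
generator $n$. The image of the second generates $\Ind\fJ_\cC$, which is all of
$\bD(\cC)$. So both right adjoints are conservative. By \ref{formal}(a) and
(b), the functor $-\ot_Bn$ gives equivalences
\[
\Mod_B(\bD(\cD))\simeq\bD(\cN),\qquad \Mod_B(\bD(\cM))\simeq\bD(\cC),
\]
the first of which is $\bD(\cD)$-linear. The first equivalence and
\ref{formal}(c) identify the source of $\mu$ with $\Mod_B(\bD(\cM))$. Under
this identification $\mu$ becomes $-\ot_Bn$, which is the second equivalence.
\end{proof}

\subsection{The classification}
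We use the classical theorem in the following form: every braided equivalence
between the centers of two finite tensor categories is isomorphic to the
equivalence induced by an invertible bimodule category. This combines the
existence of a Morita equivalence \cite[\S8.12]{EGNO} with the isomorphism
between the Brauer--Picard group of $\cC$ and the group of braided
autoequivalences of $\cZ(\cC)$ \cite[\S4]{DN}.

\begin{theorem}\label{main}
For finite tensor categories $\cC$ and $\cD$ over an algebraically closed
field, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The categories $\cC$ and $\cD$ are derived Morita equivalent.
\item[(ii)] The homotopy centers $\bZ(\bD(\cC))$ and $\bZ(\bD(\cD))$ are braided
equivalent.
\item[(iii)] There is a braided equivalence $\cZ(\cC)\simeq\cZ(\cD)$ whose
derived functor carries $\fL(\cC)$ onto $\fL(\cD)$.
\item[(iv)] There is an invertible $\cC$-$\cD$-bimodule category $\cM$ such that
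$\bD(\cM)$ is invertible.
\end{itemize}
In particular, derived Morita equivalent tensor categories are Morita
equivalent.
\end{theorem}

\begin{proof}
Condition (i) implies (ii) by the Morita invariance of the homotopy center, and
(ii) implies (iii) by Corollary~\ref{recover}. Given (iii), choose an invertible
bimodule category $\cM$ which induces the equivalence of centers. Then
$\bD(\cM)$ is invertible by Proposition~\ref{invertible}, which gives (iv).
Finally, (iv) implies (i) by definition.
\end{proof}

The \emph{complexity} $\cx(\cC)$ is the infimum of the numbers $c\ge0$ such that
\[
\dim\Ext^i_\cC(X,\one)=O(i^{c-1})\quad\text{for all }X\in\cC .
\]
It measures the growth of the minimal injective resolution of the unit. When
the cohomology ring of $\cC$ is finitely generated and the $\Ext$-modules are
finite over it, the complexity is the Krull dimension of this ring.

\begin{corollary}\label{complexity}
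If a Morita equivalence between $\cC$ and $\cD$ carries $\fL(\cC)$ into
$\fL(\cD)$, then $\cx(\cC)\le\cx(\cD)$. In particular, complexity is a derived
Morita invariant in every characteristic.
\end{corollary}

\begin{proof}
Let $c>\cx(\cD)$. The objects $Y\in D^b(\cZ(\cD))$ with
$\dim\Ext^i(Y,\one)=O(i^{c-1})$ as $i\to+\infty$ form a thick subcategory. It
contains $\fL(\cD)$, since $\Ext^i(L_\cD X,\one)\cong\Ext^i_\cD(X,\one)$. So it
contains $L_\cC X$ for every $X\in\cC$, and the same adjunction for $\cC$ gives
$\cx(\cC)\le c$.
\end{proof}

\section{Hopf algebras and braided categories}

By Theorem~\ref{center}(ii), the center commutes with $\bD$, or equivalently
with $\bS$, exactly when $\one\in\fL(\cC)$. We show that this is a strong
restriction.

\begin{theorem}\label{proper}
Let $\cC$ be a tensor category with $\one\in\fL(\cC)$.
\begin{itemize}
\item[(i)] The dual of $\cC$ with respect to any indecomposable semisimple
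module category is semisimple. In particular, if $\cC=\Rep H$ for a Hopf
algebra $H$, then $H$ is cosemisimple.
\item[(ii)] If $k$ has characteristic zero and $\cC$ admits a nonzero finite
semisimple module category, then $\cC$ is semisimple.
\item[(iii)] If $\cC$ admits a nondegenerate, that is, factorizable, braiding,
then $\cC$ is semisimple.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Form the Morita context $\cK$ of the semisimple module category $\cM$. The
objects of $\cM$ are projective in $\cK$, so the products $n\ot m$ are
projective and $\fJ_\cD=\Perf$. The ideal $\fL(\cC)$ is the whole category, so
it contains $\fL(\cD)$. By Proposition~\ref{inclusion}, the unit of $\cD$ is
perfect. Since projectives are injective, the unit is projective and $\cD$ is
semisimple. For the fiber functor of $\Rep H$, the dual category is
$\Rep H^*$, up to reversal of the product.

(ii) By (i), the category $\cC$ is Morita equivalent to a fusion category. In
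characteristic zero every dual of a fusion category is semisimple
\cite[Theorem~2.18]{ENO1}.

(iii) Here $\cZ(\cC)\simeq\cC\boxtimes\cC$ as an abelian category, and $F$ is
the tensor product. Let $P\in\cC$ be nonzero and projective. Then
$F(\one\boxtimes P)=P$, so $\one\boxtimes P$ has zero image in
$\bZ(\bS(\cC))$. By Theorem~\ref{center}(ii) it is zero in $\bS(\cZ(\cC))$,
hence projective. So $\one$ is projective in $\cC$.
\end{proof}

Conversely, the center of a fusion category in characteristic zero is
semisimple, so $\one\in\Perf\subset\fL(\cC)$. For Hopf algebras in
characteristic zero, the center therefore commutes with the passage to the
stable category if and only if the Hopf algebra is semisimple.

\begin{example}\label{groups}
Let $G$ be a finite group, $\operatorname{char}k=p>0$ and $\cC=\Rep G$. The
object $L(\one)$ is the group algebra, with its tautological $G$-grading and
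the conjugation action. It contains $\one$ as a direct summand. So
\[
\bZ(\bS(\Rep G))\simeq\bS(\cZ(\Rep G)),
\]
and the hypothesis on the characteristic in Theorem~\ref{proper}(ii) is
necessary.

Take $\cM=\Rep K$ for a subgroup $K$. Then $\one\in\fJ_\cD$ by
Proposition~\ref{inclusion}, while $\fJ_\cC$ is generated by the modules induced
from $K$. If every elementary abelian $p$-subgroup of $G$ is conjugate into $K$,
then $\one\in\fJ_\cC$. This follows from Carlson's theorem \cite{Ca} that the
trivial module is a summand of a module filtered by modules induced from such
subgroups. If some elementary abelian $p$-subgroup $E$ is not conjugate into
$K$, then by the Mackey formula all objects of $\fJ_\cC$ restrict to objects
with proper support over $E$, so $\one\notin\fJ_\cC$. Thus $\bD(\Rep K)$ is
invertible exactly when $K$ contains a conjugate of every elementary abelian
$p$-subgroup. This holds for $\mathbb Z/p\subset\mathbb Z/p^2$, although the
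index is zero in $k$.
\end{example}

\begin{example}
When $\one\notin\fL(\cC)$, the homotopy center behaves like a completion. Let
$\operatorname{char}k=2$ and $\cC=\Rep k[x]/(x^2)$ with $x$ primitive. Then
$\cZ(\cC)$ is the category of modules over $k[x,y]/(x^2,y^2)$. Its cohomology
ring is $k[a,b]$, with $a,b$ of degree one and dual to $x,y$. Let $K_n$ be the
fiber of $b^n:\one\to\one[n]$. We have $L(\one)=k[y]/(y^2)=K_1$, and
$\Gamma\one$ is the colimit of the $K_n$. In the stable category, the graded
morphisms from $K_n$ to $\one$ form the module $k[a^{\pm1},b]/(b^n)$. By
Theorem~\ref{dual}(i), the endomorphisms of degree zero of the unit of
$\bZ(\bS(\cC))$ are therefore
\[
\varprojlim_n k[s]/(s^n)=k[[s]],\qquad s=b/a.
\]
In $\bS(\cZ(\cC))$ they are just $k$. So the comparison functor is not full,
even on the unit object, and Theorem~\ref{dual}(iii) has no stable analogue.
\end{example}

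\begin{example}\label{sweedler}
We finish with two Morita equivalent categories in characteristic zero which
are not derived Morita equivalent.

For $Y\in\cZ(\cC)$, the object $FY$ is projective if and only if
$Y\ot\fL(\cC)\subset\Perf$. Indeed, $Y\ot L(X)\cong L(FY\ot X)$, the functors
$L$ and $F$ preserve projectives, and $FY$ is a retract of
$FLFY\cong F(Y\ot L(\one))$. By Theorem~\ref{main}, the number $\pi(\cC)$ of
simple objects $Y\in\cZ(\cC)$ with $FY$ projective is a derived Morita
invariant.

Let $k=\mathbb C$, and let $\cA$ be the representation category of Sweedler's
four-dimensional Hopf algebra. The categories
\[
\cC=\cZ(\cA)\quad\text{and}\quad\cD=\cA\boxtimes\cA^{\rev}
\]
are Morita equivalent, and both are representation categories of Hopf algebras
of dimension $16$. The category $\cZ(\cA)$ has four simple objects, two
invertible and two projective \cite{Ch}. The simple objects of $\cZ(\cC)$, and
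those of $\cZ(\cD)$, are the $16$ external products $S\boxtimes S'$ of these.

We have $F_\cC(S\boxtimes S')=S\ot S'$, which is projective unless both factors
are invertible. On the other hand
$F_\cD(S\boxtimes S')=F_\cA S\boxtimes F_\cA S'$, which is projective exactly
when neither factor is invertible. So $\pi(\cC)=12$ and $\pi(\cD)=4$, and there
is no Morita equivalence between $\bD(\cC)$ and $\bD(\cD)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGH}
B.~Antieau, D.~Gepner and J.~Heller.
$K$-theoretic obstructions to bounded $t$-structures.
\emph{Invent. Math.} 216 (2019).

\bibitem{AG}
D.~Arinkin and D.~Gaitsgory.
Singular support of coherent sheaves and the geometric Langlands conjecture.
\emph{Selecta Math. (N.S.)} 21 (2015).

\bibitem{BFN}
D.~Ben-Zvi, J.~Francis and D.~Nadler.
Integral transforms and Drinfeld centers in derived algebraic geometry.
\emph{J. Amer. Math. Soc.} 23 (2010).

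\bibitem{BNP}
D.~Ben-Zvi, D.~Nadler and A.~Preygel.
A spectral incarnation of affine character sheaves.
\emph{Compos. Math.} 153 (2017).

\bibitem{Ca}
J.~F.~Carlson.
Cohomology and induction from elementary abelian $p$-subgroups.
\emph{Q. J. Math.} 51 (2000).

\bibitem{Ch}
H.-X.~Chen.
Irreducible representations of a class of quantum doubles.
\emph{J. Algebra} 225 (2000);
Finite-dimensional representations of a quantum double.
\emph{J. Algebra} 251 (2002).

\bibitem{DN}
A.~Dav\hspace{0pt}ydov and D.~Nikshych.
The Picard crossed module of a braided tensor category.
\emph{Algebra Number Theory} 7 (2013).

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik.
\emph{Tensor categories}.
Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO1}
P.~Etingof, D.~Nikshych and V.~Ostrik.
On fusion categories.
\emph{Ann. of Math. (2)} 162 (2005).

\bibitem{ENO2}
P.~Etingof, D.~Nikshych and V.~Ostrik.
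Weakly group-theoretical and solvable fusion categories.
\emph{Adv. Math.} 226 (2011).

\bibitem{EO}
P.~Etingof and V.~Ostrik.
Finite tensor categories.
\emph{Mosc. Math. J.} 4 (2004).

\bibitem{GR}
D.~Gaitsgory and N.~Rozenblyum.
\emph{A study in derived algebraic geometry, Vol.~I}.
Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{KZ}
L.~Kong and H.~Zheng.
The center functor is fully faithful.
\emph{Adv. Math.} 339 (2018).

\bibitem{Kr}
H.~Krause.
The stable derived category of a Noetherian scheme.
\emph{Compos. Math.} 141 (2005).

\bibitem{HA}
J.~Lurie.
\emph{Higher algebra}. Version of September 2017.

\bibitem{Ma}
A.~Mathew.
The Galois group of a stable homotopy theory.
\emph{Adv. Math.} 291 (2016).

\bibitem{NP}
C.~Negron and J.~Plavnik.
Cohomology of finite tensor categories: duality and Drinfeld centers.
\emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem{Va}
K.~B.~Vashaw.
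Balmer spectra and Drinfeld centers.
\emph{Algebra Number Theory} 18 (2024).

\end{thebibliography}

\end{document}
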